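\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Graded left modular lattices are supersolvable]{A one-page proof that graded left modular lattices are supersolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions alone, of the theorem of McNamara and Thomas that a finite graded lattice with a maximal chain of left modular elements is supersolvable. We show that an explicit map embeds the sublattice generated by this chain and any other chain into a Boolean lattice. Earlier proofs need either edge labellings or Birkhoff's identities and normal forms for two chains. We use instead the fact that the union of an ideal and a filter is a sublattice.
\end{abstract}

\maketitle

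\section{Introduction}

An element $m$ of a lattice is \emph{left modular} if
\[
(x\vee m)\wedge y=x\vee(m\wedge y)\qquad\text{whenever } x\le y .
\]
A finite lattice is \emph{graded} if all its maximal chains have the same length. It is \emph{supersolvable} \cite{St} if it has a maximal chain that, together with any other chain, generates a distributive sublattice. We write $0$ and $1$ for the least and greatest elements, and $[n]=\{1,\dots,n\}$.

\begin{theorem}\label{main}
Let $L$ be a finite graded lattice with a maximal chain
\[
M:\quad 0=m_0<m_1<\dots<m_n=1
\]
of left modular elements. For every chain $C$ in $L$, the sublattice $K$ generated by $M\cup C$ embeds in the lattice of subsets of $[n]$. In particular $K$ is distributive, so $L$ is supersolvable.
\end{theorem}

\subsection*{Previous proofs}
We know of three.

McNamara and Thomas \cite{MT} obtained the theorem by combining two results. Liu \cite{Li} showed that $L$ has an $S_n$ EL-labelling. McNamara \cite{Mc} showed that such a labelling forces supersolvability, using a $0$-Hecke action on maximal chains, Tits' word theorem and the weak order on permutations.

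Thomas \cite{Th} gave a lattice-theoretic proof. He computed the maximum graded quotient of the free product of a chain and a point, deduced the law in (b) below, and then carried out (c) and (d).

The simplest earlier proof known to us is due to Foldes and Woodroofe \cite[\S\S3--4]{FW}. It avoids free products, and has four stages.
\begin{enumerate}
\item[(a)] The pentagon criterion for left modularity \cite{LS} shows that the rank function satisfies $\rho(x\vee m_i)+\rho(x\wedge m_i)=\rho(x)+\rho(m_i)$.
\item[(b)] A rank calculation gives $(m_i\vee x)\wedge m_j=m_i\vee(x\wedge m_j)$ for $i<j$.
\item[(c)] A simultaneous induction on $t$ proves Birkhoff's identity
\[
\bigvee_{k=1}^{t}(a_k\wedge b_k)=a_1\wedge(b_1\vee a_2)\wedge\dots\wedge(b_{t-1}\vee a_t)\wedge b_t
\]
and its dual, for $a_1\ge\dots\ge a_t$ in $M$ and $b_1\le\dots\le b_t$ in $C$.
\item[(d)] Birkhoff's argument \cite[\S III.7]{Bi} uses these identities to put every element of $K$ in a normal form. It then exhibits $K$ as a homomorphic image of the lattice of order ideals of a product of two chains.
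\end{enumerate}

\subsection*{What is new}
The theorem is known, and our contribution is the proof in Section~\ref{proof}. It quotes no result and uses none of (a)--(d). It has no induction and no normal form, and it applies left modularity once and gradedness once.

The main new point is Step~3, which replaces (c) and (d). All three earlier proofs determine the elements of $K$. We only observe that the generators of $K$ lie in the union of a suitable ideal and filter, and hence so does all of $K$.

Several ingredients have precedents. The index chosen in Step~1 is, for a cover relation, Liu's edge label \cite{Li}. Steps~1 and~2 are close to an argument of Woodroofe \cite[\S4]{Wo}, who projects chains to the intervals $[m_{i-1},m_i]$ and counts. The set $S(x)$ below appears as a set of edge labels in \cite{Mc}, and its size serves as a rank function in \cite[\S4]{FW}. Dividing a lattice into an ideal and a filter is a classical device from the theory of free lattices; Thomas uses it in his analysis of the free product \cite[Lemma~2]{Th}.

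\section{The proof}\label{proof}

For $x\in L$ define
\[
S(x)=\{i\in[n] : x\wedge m_i\not\le m_{i-1}\},\qquad
T(x)=\{i\in[n] : m_i\le x\vee m_{i-1}\}.
\]
Both maps preserve order. Also $S(x)\subseteq T(x)$. Indeed, $m_i$ covers $m_{i-1}$, so $i\in S(x)$ gives $m_i=(x\wedge m_i)\vee m_{i-1}\le x\vee m_{i-1}$.

\medskip\noindent
\textbf{Step 1.} \emph{If $x<y$, then $S(x)\subsetneq S(y)$ and $T(x)\subsetneq T(y)$.}

Since $y\wedge m_0\le x$ and $y\wedge m_n\not\le x$, there is an $i\in[n]$ with
\[
y\wedge m_{i-1}\le x\qquad\text{and}\qquad y\wedge m_i\not\le x .
\]
Then $i\in S(y)$, for otherwise $y\wedge m_i\le y\wedge m_{i-1}\le x$. And $i\notin T(x)$, for otherwise left modularity gives
\[
y\wedge m_i\le (x\vee m_{i-1})\wedge y=x\vee(m_{i-1}\wedge y)=x .
\]
As $S\subseteq T$, the index $i$ lies in both $S(y)$ and $T(y)$, and in neither $S(x)$ nor $T(x)$.

\medskip\noindent
\textbf{Step 2.} \emph{$S=T$.}

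Since $L$ is graded, each $x\in L$ is a term $x_k$ of some chain $x_0<x_1<\dots<x_n$. By Step~1, both $S$ and $T$ send this chain to a strictly increasing sequence of $n+1$ subsets of $[n]$. The sizes in such a sequence must be $0,1,\dots,n$. So $|S(x)|=k=|T(x)|$, and the inclusion $S(x)\subseteq T(x)$ is an equality.

\medskip\noindent
\textbf{Step 3.} \emph{The restriction of $S$ to $K$ is a lattice embedding.}

We may assume that $0,1\in C$. Fix $i\in[n]$. Since $S(0)=\varnothing$ and $S(1)=[n]$, there are consecutive elements $c<d$ of $C$ with $i\notin S(c)=T(c)$ and $i\in S(d)$. Put
\[
u=d\wedge m_i,\qquad v=c\vee m_{i-1}.
\]
Then $i\in S(u)$, because $u\wedge m_i=d\wedge m_i$. Likewise $i\notin T(v)=S(v)$, because $v\vee m_{i-1}=c\vee m_{i-1}$.

The set
\[
A=\{x\in L : x\ge u\}\cup\{x\in L : x\le v\}
\]
is a sublattice: each of its two parts is one, and if $x\ge u$ and $y\le v$, then $x\vee y\ge u$ and $x\wedge y\le v$. It contains $M$, whose elements are all $\ge m_i$ or $\le m_{i-1}$. It contains $C$, whose elements are all $\ge d$ or $\le c$. Hence $K\subseteq A$. Since $S$ preserves order and $i\in S(u)\setminus S(v)$, every $x\in K$ satisfies
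\[
i\in S(x)\iff x\ge u,\qquad\qquad i\notin S(x)\iff x\le v .
\]

Let $x,y\in K$. By the first equivalence, $i\in S(x\wedge y)$ exactly when $i$ lies in both $S(x)$ and $S(y)$. By the second, $i\notin S(x\vee y)$ exactly when $i$ lies in neither. As $i$ was arbitrary,
\[
S(x\wedge y)=S(x)\cap S(y),\qquad S(x\vee y)=S(x)\cup S(y).
\]
Finally, if $S(x)=S(y)$, then $S(x\wedge y)=S(x\vee y)$. Step~1 then gives $x\wedge y=x\vee y$, that is, $x=y$. This proves Theorem~\ref{main}. \qed

\section{By-products}

Nothing in this section is needed for Theorem~\ref{main}.

\begin{remark}
Step~1 uses neither finiteness nor gradedness of $L$, and it shows that every chain has length at most $n$. So the proof works for any lattice, finite or not, that has a left modular maximal chain of length $n$ and in which each element lies on some chain of length $n$. The last hypothesis cannot be dropped. In the pentagon, the long chain is left modular, but the remaining element $w$ has $S(w)=\{3\}$ and $T(w)=\{2,3\}$.
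\end{remark}

The method also gives short proofs of the two results on which the earlier proofs rest. The first is Birkhoff's two-chain theorem, under the weaker hypotheses found by Stanley \cite{St} and by Foldes and Woodroofe \cite{FW}. Here $M$ need not be maximal. The hypotheses hold automatically in a modular lattice.

\begin{proposition}
Let $M: 0=m_0<\dots<m_n=1$ be a chain of left modular elements in a bounded lattice $L$. Suppose that
\[
m_{i-1}\vee(x\wedge m_i)=(m_{i-1}\vee x)\wedge m_i\qquad\text{for all }x\in L,\ i\in[n].
\]
Then $M$ and any chain $C$ generate a distributive sublattice $K$.
\end{proposition}

\begin{proof}
Write $p_i(x)$ for the displayed element, and assume that $0,1\in C$. Fix $i$, and for $c\in C$ let $I_c$ be the interval $[c\wedge m_i,\ c\vee m_{i-1}]$. The order-preserving map $p_i$ takes the value $p_i(c)$ at both ends of $I_c$, and so throughout $I_c$. If $c\le d$, $x\in I_c$ and $y\in I_d$, then $x\wedge y\in I_c$ and $x\vee y\in I_d$. Hence $\bigcup_{c\in C}I_c$ is a sublattice, which $p_i$ maps homomorphically to the chain $p_i(C)$. This sublattice contains $C$, and it contains $M\subseteq I_0\cup I_1$.

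Thus $p=(p_1,\dots,p_n)$ is a homomorphism from $K$ to a product of chains. For $x<y$, choose $i$ as in Step~1. Since $(x\vee m_{i-1})\wedge y=x$, we have $y\wedge m_i\not\le x\vee m_{i-1}$. But $y\wedge m_i\le p_i(y)$ and $p_i(x)\le x\vee m_{i-1}$, so $p(x)\ne p(y)$. As at the end of Step~3, it follows that $p$ is injective on $K$.
\end{proof}

The second is McNamara's theorem \cite{Mc}. The elementary facts about label sets used below are as in \cite[\S3]{MT}.

\begin{proposition}
Suppose that the cover relations of a finite lattice $L$ are labelled so that the labels on each maximal chain form a permutation of $[n]$, and each interval has exactly one maximal chain with increasing labels. Then $L$ is supersolvable.
\end{proposition}

\begin{proof}
Let $M: m_0<\dots<m_n$ be the increasing maximal chain of $L$, and define $S\subseteq T$ as before. Step~3 uses only that $S=T$ and that this map strictly preserves order, so it suffices to check these two facts.

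Let $\Lambda(x)$ be the set of labels on a maximal chain of $[0,x]$. It does not depend on the chain, being the complement of the set of labels on any fixed maximal chain of $[x,1]$. The map $\Lambda$ strictly preserves order. Also $\Lambda(m_i)=[i]$, and no other element $x$ has $\Lambda(x)=[i]$, since for such an $x$ the increasing chains of $[0,x]$ and $[x,1]$ together form an increasing chain.

The increasing chains of $[0,x]$ and $[x,1]$ contain elements $f_i(x)\le x\le g_i(x)$ with
\[
\Lambda(f_i(x))=\Lambda(x)\cap[i],\qquad \Lambda(g_i(x))=\Lambda(x)\cup[i].
\]
Both $g_i(f_i(x))$ and $f_i(g_i(x))$ have label set $[i]$, so both equal $m_i$. Hence $f_i(x)\le x\wedge m_i$ and $x\vee m_i\le g_i(x)$.

If $i\in T(x)$, then $m_i\le g_{i-1}(x)$, so $i\in\Lambda(x)$. If $i\in\Lambda(x)$, then $f_i(x)\not\le m_{i-1}$, so $i\in S(x)$. Thus $T\subseteq\Lambda\subseteq S\subseteq T$, and $S=T=\Lambda$.
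\end{proof}

\begin{thebibliography}{FW}

\bibitem[Bi]{Bi} G. Birkhoff, \emph{Lattice Theory}, third edition, American Mathematical Society, Providence, RI, 1967.

\bibitem[FW]{FW} S. Foldes and R. Woodroofe, \emph{A modular characterization of supersolvable lattices}, Proc. Amer. Math. Soc. \textbf{150} (2022), 31--39; arXiv:2011.11657.

\bibitem[Li]{Li} L. S.-C. Liu, \emph{Left-modular elements and edge labellings}, Ph.D. thesis, Michigan State University, 1999.

\bibitem[LS]{LS} S.-C. Liu and B. Sagan, \emph{Left-modular elements of lattices}, J. Combin. Theory Ser. A \textbf{91} (2000), 369--385.

\bibitem[Mc]{Mc} P. McNamara, \emph{EL-labelings, supersolvability and 0-Hecke algebra actions on posets}, J. Combin. Theory Ser. A \textbf{101} (2003), 69--89; arXiv:math/0111156.

\bibitem[MT]{MT} P. McNamara and H. Thomas, \emph{Poset edge-labellings and left modularity}, European J. Combin. \textbf{27} (2006), 101--113; arXiv:math/0211126.

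\bibitem[St]{St} R. Stanley, \emph{Supersolvable lattices}, Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem[Th]{Th} H. Thomas, \emph{Graded left modular lattices are supersolvable}, Algebra Universalis \textbf{53} (2005), 481--489; arXiv:math/0404544.

\bibitem[Wo]{Wo} R. Woodroofe, \emph{Chains of modular elements and shellability}, J. Combin. Theory Ser. A \textbf{119} (2012), 1315--1327; arXiv:1104.0936.

\end{thebibliography}

\end{document}
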